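\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{\bf On Cobham's theorem for Bertrand numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Durand proved that a set of integers recognizable in two
Bertrand numeration systems, attached to multiplicatively independent Parry
numbers, is a finite union of arithmetic progressions. We give a short proof
which uses only Kronecker's density theorem and the Perron--Frobenius theorem.

\section{Introduction}

Which subsets of $\NN=\{0,1,\dots\}$ remain recognizable by a finite automaton
when we change the way integers are written? For two multiplicatively
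independent integer bases the answer was found by Cobham \cite{Co1} in 1969:
{\it only the finite unions of arithmetic progressions}. (A single point counts
as a progression.) This was later extended to numeration systems built on Pisot
numbers, see \cite{Bes}. The following theorem of Durand
\cite[Th\'eor\`eme 1]{Du2} requires no Pisot condition. Its terms are defined in
Section~\ref{s3}.

\begin{theo}
\label{main}
Let $\alpha,\beta>1$ be multiplicatively independent Parry numbers, and let the
Bertrand numeration systems $U$ and $V$ satisfy $L(U)=L(\alpha)$ and
$L(V)=L(\beta)$. Every subset of $\NN$ which is both $U$-recognizable and
$V$-recognizable is a finite union of arithmetic progressions.
\end{theo}

The purpose of this article is to prove Theorem~\ref{main} directly. The proof
in \cite{Du2} starts from Cobham's theorem for primitive substitutions
\cite{Du1}, extends it to languages by means of return words, splits
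non-primitive substitutions into primitive components, and ends with Hansel's
syndeticity theorem \cite{Ha}. The more general theorems of \cite{Du3,Du4} also
rest on syndeticity and on the theory of primitive substitutions. We need none
of these results.

The closest earlier argument is Krebs's short proof for integer bases
\cite{Kr}, and we take our plan from it: find small periods on long overlapping
factors, then glue them. In bases $a$ and $b$ Krebs obtains the periods from an
exact formula, $(i-j)(a^m-b^n)$, and the overlaps from a normalization
transducer. An analogous formula is used for endomorphisms of lattices in
\cite{CS}. It comes from the fact that appending zeros to a representation is a
linear operation, which is no longer true in a Bertrand system. We work instead
with the limits of the rescaled positions as $\beta^m/\alpha^n$ tends to a
number $\lambda$. Such limits are used in \cite{Du3}, following \cite{Ha}, to
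prove syndeticity. The new step is to take $\lambda$ large and outside a certain
countable set. The pigeonhole principle then yields the periods, and no error
term has to be estimated.

Section~\ref{s1} contains the terminology and the two classical theorems we use.
There we call a sequence {\it $\alpha$-decomposable} if, for every $n$, it can be
cut into finitely many kinds of blocks, with lengths asymptotically proportional
to $\alpha^n$, in an order which does not depend on $n$. In Section~\ref{s2} we
prove:

\begin{theo}
\label{core}
Let $\alpha,\beta>1$ be multiplicatively independent real numbers. A sequence
which is both $\alpha$-decomposable and $\beta$-decomposable is ultimately
periodic.
\end{theo}

In Section~\ref{s3} we check that recognizable sets have decomposable
characteristic sequences, and Theorem~\ref{main} follows.

\section{Definitions, terminology and background}
\label{s1}

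\subsection{Words and sequences}

Alphabets are finite. We write $A^*$, $A^+$ and $A^{\NN}$ for the sets of words,
non-empty words and sequences over $A$, and $|u|$ for the length of a word $u$.
Positions are numbered from $0$. An integer $p\geq1$ is a {\it period} of $u$ if
any two positions of $u$ at distance $p$ carry the same letter. In particular,
if $u$ occurs in some word at two positions at distance $p\geq 1$, then $u$ has
period $p$. A sequence $\x$ is {\it ultimately periodic} if for some $p\geq1$ we
have $\x_{i+p}=\x_i$ for all large $i$.

The next lemma, a variant of the Fine--Wilf lemma, is the one used for gluing in
\cite{Kr}.

\begin{lemme}
\label{glue}
If $uv$ has period $p$, $vw$ has period $q$, and $|v|\geq p+q$, then $uvw$ has
period $p$.
\end{lemme}
{\bf Proof.} As $|v|\geq p$, two positions of $uvw$ at distance $p$ lie both in
$uv$ or both in $vw$. In the second case, translate them by a multiple of $q$ so
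that the first falls among the first $q$ positions of $v$. Neither letter
changes, and both positions now lie in $v$. In either case the letters agree,
because $uv$ has period $p$. \hfill$\Box$

\subsection{Morphisms and decomposable sequences}

A {\it morphism} is a map $f:A\to C^+$, extended to words and sequences by
concatenation.

\medskip

{\bf Definition.} Let $\alpha>1$. A sequence $\x\in C^{\NN}$ is
{\it $\alpha$-decomposable} if there are an alphabet $A$, a sequence
$\y\in A^{\NN}$ and morphisms $f_n:A\to C^+$, $n\in\NN$, such that
\begin{enumerate}
\item $\x=f_n(\y)$ for every $n$;
\item for every $a\in A$, the ratio $|f_n(a)|/\alpha^n$ has a limit in
$(0,+\infty)$.
\end{enumerate}

\subsection{Density and matrices}

Two real numbers $\alpha,\beta>1$ are {\it multiplicatively independent} if
$\theta=\log\beta/\log\alpha$ is irrational. By Kronecker's theorem
\cite[Chapter XXIII]{HW}, every tail of the sequence $(m\theta)$ is then dense
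modulo $1$. We use this in the following form.

\begin{theo}
\label{kronecker}
Let $\alpha,\beta>1$ be multiplicatively independent and let $\lambda>0$. There
are sequences of integers $(n_h)$ and $(m_h)$, tending to $+\infty$, such that
$\beta^{m_h}/\alpha^{n_h}\to\lambda$.
\end{theo}

A non-negative square matrix is {\it primitive} if one of its powers has only
positive entries. This holds for the adjacency matrix of a finite strongly
connected graph with a loop. We need the following part of the
Perron--Frobenius theorem \cite[Sections 4.2 and 4.5]{LM}.

\begin{theo}
\label{perron}
Let $M$ be primitive, and suppose that $Mv=\alpha v$ for a vector $v$ with
positive entries. Then $M^n/\alpha^n$ converges to a matrix with positive
entries.
\end{theo}

\section{A Cobham theorem for decomposable sequences}
\label{s2}

We compare the two decompositions at scales where the blocks of the second are
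more than twice as long as those of the first. Each recurring pair of short
blocks will occur at two close but different positions inside one pair of long
blocks, and will therefore have a small period.

\medskip

{\bf Proof of Theorem \ref{core}.} Write $\x=f_n(\y)=g_m(\z)$ as in the
definition, with $\y\in A^{\NN}$ and $\z\in B^{\NN}$, and put
\[
\ell(a)=\lim_{n}\frac{|f_n(a)|}{\alpha^n},\qquad
\ell'(b)=\lim_{m}\frac{|g_m(b)|}{\beta^m},\qquad
s_i=\sum_{j<i}\ell(\y_j),\qquad t_k=\sum_{j<k}\ell'(\z_j).
\]
The sequences $(s_i)$ and $(t_k)$ increase strictly from $0$ to $+\infty$.

\medskip

{\it Choice of the scales.} Choose a real number
$\lambda>2\max\ell/\min\ell'$ outside the countable set
\[
\left\{\frac{s_i-s_j}{t_k-t_l}\ ;\ i,j,k,l\in\NN,\ k\neq l\right\}.
\]
For $i\geq1$ define $k(i)$ by $\lambda t_{k(i)}<s_i\leq\lambda t_{k(i)+1}$, and
put $\delta_i=s_i-\lambda t_{k(i)}$. The numbers $\delta_i$ lie in the bounded
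interval $(0,\lambda\max\ell']$. They are {\it pairwise distinct}: if
$\delta_i=\delta_j$ then $s_i-s_j=\lambda(t_{k(i)}-t_{k(j)})$, so $k(i)=k(j)$ by
the choice of $\lambda$, and then $i=j$. Moreover the lower bound on $\lambda$
gives
\begin{equation}
\label{nested}
\lambda t_{k(i)}<s_i<s_{i+2}<\lambda t_{k(i)+2}.
\end{equation}

Take $(n_h)$ and $(m_h)$ from Theorem~\ref{kronecker}, and set $F_h=f_{n_h}$,
$G_h=g_{m_h}$ and $N_h=\alpha^{n_h}$. In $\x$, the blocks $F_h(\y_i)$ and
$G_h(\z_k)$ begin at the positions $P_i(h)=|F_h(\y_0\cdots\y_{i-1})|$ and
$Q_k(h)=|G_h(\z_0\cdots\z_{k-1})|$. For fixed $i$ and $k$, as $h\to+\infty$,
\[
P_i(h)/N_h\to s_i\qquad\text{and}\qquad Q_k(h)/N_h\to\lambda t_k .
\]
So (\ref{nested}) shows that, for each fixed $i\geq1$ and all large $h$,
\begin{equation}
\label{occurs}
F_h(\y_i\y_{i+1})\ \text{ occurs in }\ G_h(\z_{k(i)}\z_{k(i)+1})\
\text{ at position }\ D_i(h)=P_i(h)-Q_{k(i)}(h).
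\end{equation}
Note that $D_i(h)/N_h\to\delta_i$.

\medskip

{\it Small periods.} Let $\varepsilon=\frac13\min\ell$, and let $W$ be the finite
set of words of length $2$ which occur infinitely often in $\y$. Fix $w\in W$.
There are finitely many words of length $2$ over $B$, and the $\delta_i$ are
bounded and distinct. By the pigeonhole principle there are $i,j\geq1$ with
\[
\y_i\y_{i+1}=\y_j\y_{j+1}=w,\qquad
\z_{k(i)}\z_{k(i)+1}=\z_{k(j)}\z_{k(j)+1},\qquad
0<\delta_j-\delta_i<\varepsilon .
\]
By (\ref{occurs}), for all large $h$ the word $F_h(w)$ occurs in one and the same
word at positions $D_i(h)$ and $D_j(h)$, and $0<D_j(h)-D_i(h)<\varepsilon N_h$.
Hence $F_h(w)$ has a period smaller than $\varepsilon N_h$.

\medskip

{\it Gluing.} Since $W$ and $A$ are finite, we can fix one $h$ for which this
holds for every $w\in W$, and for which $|F_h(a)|\geq2\varepsilon N_h$ for every
$a\in A$. Choose $r$ such that $\y_i\y_{i+1}\in W$ for all $i\geq r$, and put
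$u_i=F_h(\y_i)$. For $i\geq r$ the word $u_iu_{i+1}$ has a period
$p_i<\varepsilon N_h$, and $|u_i|\geq p_r+p_i$. If $i>r$ and $u_r\cdots u_i$ has
period $p_r$, then so has $u_r\cdots u_{i+1}$, by Lemma~\ref{glue} with $v=u_i$.
By induction the tail $u_ru_{r+1}\cdots$ of $\x$ has period $p_r$.
\hfill$\Box$

\subsection*{A remark on substitutive sequences}

Let $\y$ be a fixed point of a primitive substitution $\sigma$ with dominant
eigenvalue $\alpha>1$, and let $\varphi$ be a letter-to-letter morphism. By
Theorem~\ref{perron}, the morphisms $f_n=\varphi\sigma^n$ show that $\varphi(\y)$
is $\alpha$-decomposable. Thus Cobham's theorem for primitive substitutions
\cite{Du1}, an ingredient of the original proof of Theorem~\ref{main}, is also a
special case of Theorem~\ref{core}. We do not recover the theorem of \cite{Du4},
which allows letters with different orders of growth, nor the statements of
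\cite{Du2} about two sequences which merely have the same factors.

\section{Numeration systems and recognizable sets}
\label{s3}

This section translates the hypotheses of Theorem~\ref{main} into those of
Theorem~\ref{core}. The material is classical, but we include the proofs.

\subsection{Definitions and background}

A {\it numeration system} is a strictly increasing sequence of integers
$U=(U_n)$ with $U_0=1$ and with bounded ratios $U_{n+1}/U_n$. The {\it value} of a
word of digits $w=d_{k-1}\cdots d_0$ is $\val(w)=\sum_j d_jU_j$. Let $\rho_U(i)$
be the representation of $i\in\NN$ given by the greedy algorithm, $\rho_U(0)$
being the empty word, and let $L(U)=0^*\rho_U(\NN)$. A set $E\subset\NN$ is
{\it $U$-recognizable} if the language $0^*\rho_U(E)$ is {\it regular}, that is,
accepted by a finite automaton. A regular language $K$ has finitely many
{\it quotients} $w^{-1}K=\{v\,;\,wv\in K\}$, since $w^{-1}K$ depends only on the
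state which a deterministic automaton for $K$ reaches after reading $w$.

We shall use the following property of the greedy algorithm.
\begin{itemize}
\item[$(*)$] The words of length $k$ of $L(U)$, in lexicographic order, have the
values $0,1,\dots,U_k-1$.
\end{itemize}
Indeed, these words are the representations of the integers $i<U_k$, padded with
zeros. The first digit is the quotient of $i$ by $U_{k-1}$ and the other digits
represent the remainder, so $(*)$ follows by induction on $k$.

\subsection{Bertrand numeration systems}

The system $U$ is a {\it Bertrand system} if $w\in L(U)\Leftrightarrow w0\in L(U)$
for every word $w$.

Let $\alpha>1$ and $T(\xi)=\alpha\xi-\lfloor\alpha\xi\rfloor$. The
{\it $\alpha$-expansion} of $\xi\in[0,1]$ is the sequence
$d_\alpha(\xi)=a_1a_2\cdots$, where $a_j=\lfloor\alpha T^{j-1}(\xi)\rfloor$. It
satisfies $T^k(\xi)=\sum_{j\geq1}a_{k+j}\alpha^{-j}$. The number $\alpha$ is a
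{\it Parry number} (a $\beta$-number in \cite{Par,Du2}) if $d_\alpha(1)$ is
ultimately periodic. The orbit of $1$ under $T$ is then finite.

Let $L(\alpha)$ be the set of factors of the sequences $d_\alpha(\xi)$,
$\xi\in[0,1)$. As $T$ shifts expansions, it is also the set of their prefixes.
In \cite{Du2} the value $\xi=1$ is allowed too. This adds no case to
Theorem~\ref{main}: if $L(U)$ equals that larger language and $w\in L(U)$, then
$0w$ is a factor of some $d_\alpha(\xi)$, so $w$ is a factor of
$d_\alpha(T(\xi))$, and $T(\xi)<1$.

The graph in the next proof is the usual automaton of $L(\alpha)$, see
\cite{Par,Ber}.

\begin{lemme}
\label{growth}
Let $\alpha$ be a Parry number. Then $L(\alpha)$ is regular, and for each
$w\in L(\alpha)$ the number of words of length $n$ in $w^{-1}L(\alpha)$, divided
by $\alpha^n$, has a limit in $(0,+\infty)$.
\end{lemme}
{\bf Proof.} Take as vertices the finite set
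$R=\{T^k(1)\,;\,k\in\NN\}\setminus\{0\}$. For $r\in R$ and each integer $d$ with
$0\leq d<\alpha r$, draw an edge labelled $d$ from $r$ to $\min(1,\alpha r-d)$.
This number is positive and equal to $1$ or $T(r)$, so it belongs to $R$.

For a word $w$, let $J(w)$ be the set of the numbers $T^{|w|}(\xi)$ such that
$\xi\in[0,1)$ and $d_\alpha(\xi)$ begins with $w$. It equals $[0,1)$ for the empty
word, and $J(wd)=(\alpha J(w)-d)\cap[0,1)$. By induction, $J(w)=[0,r)$ if $w$
labels a path from $1$ to $r$, and $J(w)$ is empty if $w$ labels no path from $1$.
So $L(\alpha)$ is the set of labels of the paths from $1$, and it is regular. If
$w$ leads from $1$ to $r$, the words of length $n$ in $w^{-1}L(\alpha)$ correspond
bijectively to the paths of length $n$ from $r$. Their number is the sum of row
$r$ of $M^n$, where $M$ is the adjacency matrix.

Every vertex can be reached from $1$, since there is an edge from $r$ to $T(r)$
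whenever $T(r)\neq0$. The edges labelled $0$ lead from any vertex to $1$ in
finitely many steps, and give a loop at $1$. Hence $M$ is primitive. Finally
$\sum_{0\leq d<\alpha r}\min(1,\alpha r-d)=\alpha r$, which says that
$Mv=\alpha v$ for $v=(r)_{r\in R}$. Theorem~\ref{perron} gives the limit.
\hfill$\Box$

\subsection{An application to recognizable sets}

The {\it characteristic sequence} $\x$ of $E\subset\NN$ has $\x_i=1$ for $i\in E$
and $\x_i=0$ for $i\notin E$. The next proposition is a weak form of a theorem of
Fabre \cite{Fa}; for integer bases the construction goes back to \cite{Co2}. A
block consists of the integers whose representations agree outside the last $n$
digits.

\begin{prop}
\label{blocks}
Let $\alpha$ be a Parry number and $U$ a Bertrand system with $L(U)=L(\alpha)$.
The characteristic sequence $\x$ of a $U$-recognizable set $E$ is
$\alpha$-decomposable.
\end{prop}
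{\bf Proof.} Put $L=L(U)$ and $K=0^*\rho_U(E)=\{w\in L\,;\,\val(w)\in E\}$. For
$w\in L$ let $q(w)=(w^{-1}L,w^{-1}K)$. Both languages are regular, so $A=q(L)$ is
finite. Leading zeros affect neither membership in $L$ nor membership in $K$, so
$q(0w)=q(w)$. Define $\y\in A^{\NN}$ by $\y_i=q(\rho_U(i))$.

For $a=(L',K')\in A$, list the words of length $n$ of $L'$ in lexicographic order,
and replace each by $1$ if it belongs to $K'$ and by $0$ otherwise. Call the
resulting word $f_n(a)$. It is not empty, since $0^n\in L'$. By
Lemma~\ref{growth}, $|f_n(a)|/\alpha^n$ has a limit in $(0,+\infty)$.

Let $w_0,\dots,w_{U_k-1}$ be the words of length $k$ of $L$ in lexicographic
order. By $(*)$ we have $q(w_i)=\y_i$. Since $L$ is closed under taking prefixes,
the lexicographic list of its words of length $k+n$ consists of those which begin
with $w_0$, then those which begin with $w_1$, and so on. Replace each word of
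this list by $1$ or $0$ according to whether it belongs to $K$. Using $(*)$ once
more, we obtain
\[
\x_0\x_1\cdots\x_{U_{k+n}-1}=f_n(\y_0)f_n(\y_1)\cdots f_n(\y_{U_k-1}).
\]
This holds for every $k$, so $\x=f_n(\y)$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}.} Let $E$ be $U$-recognizable and
$V$-recognizable. By Proposition~\ref{blocks} its characteristic sequence is
$\alpha$-decomposable and $\beta$-decomposable. By Theorem~\ref{core} this
sequence is ultimately periodic, which means that $E$ is a finite union of
arithmetic progressions. \hfill$\Box$

\end{document}
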